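\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb R}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\nT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cnj}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Energy Blow-up for Large Eddy Models]
{On the Finite-Time Blow-up of the Kinetic Energy for the Three-Dimensional Bardina and Rational Large Eddy Models}
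\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the kinetic energy can become infinite in finite time for two classical closures of the three-dimensional Navier-Stokes equations: the original scale-similarity model of Bardina, with either the Gaussian or the Helmholtz filter, and the rational large eddy model of Galdi and Layton. The result holds under periodic boundary conditions, for every viscosity and filter width, with a fluid initially at rest and a force which is smooth through the singular time. Moreover, the blow-up takes place at the largest scale of the flow: the lowest Fourier mode diverges faster than any power of the remaining time. Consequently, neither model admits an a priori energy bound, and the Bardina model does not in general possess global Leray-Hopf weak solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Int}

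At high Reynolds numbers, a turbulent flow has far more active scales than a computation can resolve. Large eddy simulation therefore aims only at a local spatial average $\cnj{v}=Gv$ of the velocity $v$. Two standard choices of the filter $G$ are the Gaussian filter and the Helmholtz filter,
\begin{equation}\label{filters}
G=e^{\alpha^2\triangle}\qquad\text{and}\qquad G=(I-\alpha^2\triangle)^{-1},
\end{equation}
where the length $\alpha>0$ is proportional to the filter width. The filtered Navier-Stokes equations contain the stress $\cnj{v\otimes v}-\cnj{v}\otimes\cnj{v}$, which is not a function of $\cnj{v}$. Replacing it by an expression $\cR(\cnj{v},\cnj{v})$, and writing $w$ for the resulting approximation of $\cnj{v}$, one obtains a closed system
\begin{subequations}\label{LES}
\begin{align}
\partial_tw+\nabla\cdot(w\otimes w)+\nabla\cdot\cR(w,w)+\nabla p&=\nu\triangle w+f,\\
\nabla\cdot w&=0,\\
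w(0)&=w^{in}.
\end{align}
\end{subequations}
Here $p$ is the pressure, $\nu>0$ is the viscosity and $f$ is a given body force. We work on the torus $\nT^3=(\nR/2\pi\nZ)^3$, with $w$ and $f$ of mean zero.

The scale-similarity model of Bardina, Ferziger and Reynolds \cite{Bardina} evaluates the exact formula for the stress on the resolved field, that is,
\begin{equation}\label{Bardina}
\cR(w,w)=G(w\otimes w)-Gw\otimes Gw.
\end{equation}
The rational model of Galdi and Layton \cite{GL} comes from a Pad\'e approximation of the Gaussian filter, and reads
\begin{equation}\label{Rational}
\cR(w,w)=2\alpha^2(I-\alpha^2\triangle)^{-1}(\nabla w\nabla w^T),\qquad
(\nabla w\nabla w^T)_{ij}=\nabla w_i\cdot\nabla w_j.
\end{equation}
Both closures allow backscatter, i.e., they can supply energy to the resolved flow. In computations they are usually combined with an eddy viscosity, since by themselves they dissipate too little (see, e.g., \cite{BIL,GOP,MK}). The analytical counterpart of this observation is that the energy balance of \eqref{LES} contains a cubic term with no sign. To the best of our knowledge, it has remained open whether the energy nevertheless stays finite for large data, and hence whether the global existence theory of Leray and Hopf extends to these models.

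The known global results concern small data or altered equations. Weak solutions of modified similarity models were studied in \cite{Layton,Kaya}. The \emph{simplified} Bardina model, in which the whole nonlinear term is $\nabla\cdot G(w\otimes w)$, has the modified energy $\|w\|_{L^2}^2+\alpha^2\|\nabla w\|_{L^2}^2$ and is globally well-posed \cite{LL,CLT}. For the rational model, local strong solutions were constructed in \cite{BGIL}, and small-data results and regularity criteria can be found in \cite{BGIL,BBG,DFZ}. Energy bounds in the presence of a Smagorinsky term are discussed in \cite{BG}. In two dimensions the rational model coincides with the Navier-Stokes-$\alpha$ model, but in three dimensions it does not \cite{NB}.

In this paper we answer the question in the negative, for \eqref{Bardina} with either filter in \eqref{filters}, and for \eqref{Rational}. For any $\nu,\alpha,T>0$ and any smooth initial velocity, we find a force $f\in C^\infty(\nT^3\times[0,\infty))$ for which the solution is smooth on $[0,T)$ and its Fourier coefficient at $e_1=(1,0,0)$ satisfies
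\begin{equation}\label{rate}
|\hat w(e_1,t)|\geq\exp\Big(\frac{1}{2\sqrt{\nu(T-t)}}\Big)\qquad\text{for all $t<T$ close to $T$}.
\end{equation}
This should be distinguished from the smoothly forced singularities of the Navier-Stokes equations recently obtained by OpenAI (see \cite{LR} for a simplified proof). In those flows the energy stays bounded and weak solutions continue past the singular time. Under \eqref{rate}, $w(t)$ is unbounded even in the space of distributions.

Our solutions are built in infinitely many stages, each of which is a flow independent of one coordinate. For the Navier-Stokes equations, the velocity component in that direction would be a passive scalar, with non-increasing energy. For the present models it still has a non-increasing \emph{modified} energy when it is carried by a sinusoidal shear flow. However, a small ripple on the shear flow destroys this structure and creates an instability. We use the instability to amplify a tiny seed, which exerts no force on the shear flow. A tiny stirring then converts part of the amplified field into a much stronger rippled shear flow, perpendicular to the first. Meanwhile viscosity removes the old ripple, after which the modified energy shows that the unwanted remainder decays. Letting each stage amplify a seed planted by the force is the strategy of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} (see also \cite{ABC,Palasek}), and blow-up through a self-replicating mechanism goes back to Tao \cite{Tao}. We use no results from those works.

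The paper is arranged in the following way. Section \ref{sec:Pre} fixes the notation and introduces the shear flows. Section \ref{sec:Energy} contains the modified energy and the resulting decay estimate. We prove the instability in Section \ref{sec:Inst}. In Section \ref{sec:Amp}, we deduce from it a large amplification for the viscous problem, and show how to transfer the amplified field to the large scales. The blow-up is proven in Section \ref{sec:Blowup}, and its consequences for weak solutions are drawn in Section \ref{sec:Weak}.

\section{Preliminaries}\label{sec:Pre}

We use normalized Lebesgue measure on tori unless otherwise stated, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. We denote by $g$ the symbol of $G$. For the rational model, $G$ is the Helmholtz filter. A wave vector $(l,k,0)$ is abbreviated to $(l,k)$.

For each model, $(w\otimes w+\cR(w,w))_{ij}=w_i\star w_j$, where $\star$ is the commutative bilinear product given by $e^{ip\cdot x}\star e^{iq\cdot x}=m(p,q)e^{i(p+q)\cdot x}$ for $p,q\in\nZ^3$, with
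\begin{equation}\label{symbols}
m(p,q)=
\begin{cases}
1+g(p+q)-g(p)g(q)&\text{for \eqref{Bardina}},\\[3pt]
1-2\alpha^2(p\cdot q)\,g(p+q)=\dfrac{1+\alpha^2|p|^2+\alpha^2|q|^2}{1+\alpha^2|p+q|^2}&\text{for \eqref{Rational}}.
\end{cases}
\end{equation}
Since $0<m(p,q)\leq C(1+|p|^2)$, Young's inequality gives
\begin{equation}\label{product}
\|u\star v\|_{H^r}\leq C_r\|u\|_{H^{r+4}}\|v\|_{H^r},\qquad r\geq0.
\end{equation}
We define
\[
\cF(w)_i:=\partial_tw_i-\nu\triangle w_i+\sum_j\partial_j(w_j\star w_i).
\]
Any smooth divergence-free $w$ solves \eqref{LES}, for a suitable pressure, with $f$ equal to the Leray projection of $\cF(w)$. If $w=v+\theta e_3$ is independent of $x_3$, with $v=(v_1,v_2,0)$, then
\begin{equation}\label{split}
\cF(w)=\cF(v)+\big(\partial_t\theta-\nu\triangle\theta+\nabla\cdot(v\star\theta)\big)e_3.
\end{equation}
If moreover $v=U(t,x_1)e_2$, then $\cF(v)=(\partial_tU-\nu\partial_1^2U)e_2$.

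Each stage of the construction is labeled by a large integer $N$, which is a power of two. We set
\begin{gather*}
R=R_N:=e^{N^{1/4}},\qquad Y:=e^{N^{3/2}},\qquad \kappa:=25\nu N^2,\\
T_N:=\nu^{-1}N^{-1/2},\qquad t_0:=3\nu^{-1}N^{-7/4},\qquad\tau_0:=R^{-5},
\end{gather*}
so that
\begin{equation}\label{exps}
e^{\nu N^2t_0}=R^3\qquad\text{and}\qquad e^{\nu N^2T_N}=Y.
\end{equation}
The letter $C$ stands for constants depending only on $\nu$, $\alpha$ and the model, and $C_r$ may also depend on $r$. All estimates are asserted for $N$ sufficiently large, depending on the number of derivatives involved. Note that $R$ exceeds every fixed power of $N$, and $Y$ exceeds every fixed power of $R^N$.

Let $b=1$ for the Bardina model. For the rational model, let $b\in(0,1)$ be the absolute constant chosen in Section \ref{sec:Inst}. We define
\begin{equation}\label{shear}
\begin{aligned}
V(t,x)&:=e^{-t}\sin x-\frac bN e^{-N^2t}\sin Nx,\\
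U_N^0(t,x)&:=R\,V(\nu t-N^{-2},x).
\end{aligned}
\end{equation}
Thus $\partial_tU^0_N=\nu\partial_x^2U^0_N$ for all $t\in\nR$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,2/3]$ and to $0$ on $[1,\infty)$. Let $U$ be obtained from $U_N^0$ by multiplying the coefficient of $\sin Nx$ by $\chi(t/t_0)$. By \eqref{exps},
\begin{equation}\label{U_force}
\|\partial_tU-\nu\partial_x^2U\|_{C^r}\leq N^{C_r}R^{-1}.
\end{equation}
Here and below, $C^r$ norms include time derivatives. For $t\in[t_0,T_N]$ we have $U=A(t)\sin x$, with $R/2\leq A(t)\leq R$.

We denote by $S(t,s)$, $0\leq s\leq t\leq T_N$, the solution operator of
\begin{equation}\label{linear}
\partial_t\theta=\cL\theta:=\nu\triangle\theta-\partial_2\big(U(t,x_1)\star\theta\big),\qquad\theta=\theta(t,x_1,x_2).
\end{equation}
A real function is said to be of \emph{class} $k\geq0$ if all of its wave numbers in $x_2$ are equal to $\pm k$. Equation \eqref{linear} preserves each class, and on class $0$ it is the heat equation.

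\begin{lemma}\label{lem:short}
For integers $r\geq0$ and $0\leq t-s\leq2\tau_0$,
\begin{gather*}
\|S(t,s)\|_{H^r\to H^r}\leq2,\qquad
\|S(t,s)-I\|_{H^{r+2}\to H^r}\leq R^3(t-s),\\
\|S(s+\tau_0,s)\|_{L^2\to H^r}\leq R^{C_r}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{product}, $\|U\star\theta\|_{H^r}\leq R^2\|\theta\|_{H^r}$. Therefore
\[
\frac{d}{dt}\|\theta\|_{H^r}^2+\nu\|\nabla\theta\|_{H^r}^2\leq\nu^{-1}R^4\|\theta\|_{H^r}^2.
\]
This gives the first bound, and the second follows by integrating \eqref{linear}. For the third, we use the dissipation term to gain one derivative on each of $r$ consecutive intervals of length $\tau_0/r$.
\end{proof}

Next, we choose the class in which the instability will occur. For the rational model, let $K:=5N$. For the Bardina model, the sum $\sum_{l\in\nZ}g(l,k)$ decreases in $k\geq0$. It is a constant multiple of $e^{-\alpha^2k^2}$ for the Gaussian filter, and is comparable to $1/k$ for the Helmholtz filter. We let $K$ be the least positive integer for which this sum is at most $N^{-4}$. Then
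\begin{equation}\label{delta}
N^{-5}\leq\delta:=\sum_{l\in\nZ}g(l,K)\leq N^{-4}\qquad\text{and}\qquad K\leq CN^4.
\end{equation}
In all cases, $X$ denotes the space of real functions of $(x_1,x_2)$ which contain only the classes $K,2K,3K,\dots$

Finally, we record two classical facts. The first is the Tur\'an-Nazarov inequality \cite{Nazarov}: if $\Phi$ is a trigonometric polynomial with at most $n$ non-zero Fourier coefficients, and $E\subset\nT$ has positive measure, then
\begin{equation}\label{Turan}
\sum_j|\hat\Phi(j)|\leq\big(C/|E|\big)^{n-1}\sup_E|\Phi|.
\end{equation}
The second concerns the regularized determinant $\det_2(I-\cT)$ of a Hilbert-Schmidt operator $\cT$ (see \cite[Section XI.6]{DS}). It is holomorphic in $\cT$, equals $1$ at $\cT=0$, vanishes exactly when $1$ is an eigenvalue of $\cT$, and satisfies Carleman's inequalities
\begin{equation}\label{Carleman}
|{\det}_2(I-\cT)|\leq e^{\|\cT\|_{HS}^2/2},\qquad
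\|(I-\cT)^{-1}\|\leq\frac{e^{(1+\|\cT\|_{HS}^2)/2}}{|{\det}_2(I-\cT)|}.
\end{equation}

\section{A Modified Energy and Enhanced Dissipation}\label{sec:Energy}

After the time $t_0$ the shear flow is sinusoidal. In this situation the transport term in \eqref{linear} conserves a weighted energy, much as the nonlinear term does in the simplified Bardina model \cite{LL,CLT}. We need this energy to decay at a rate of order $\nu N^2$. For the Gaussian filter, $K$ is only of order $\sqrt{\log N}$, so the decay has to come from mixing. We prove it by a quantitative form of the argument of Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ}.

\begin{theorem}\label{thm:decay}
There is a norm $\|\theta\|_*^2=\sum_q\omega(q)|\hat\theta(q)|^2$ on $X$ such that
\[
\|S(t,s)\|_*\leq2e^{-\kappa(t-s)}\qquad\text{for }t_0\leq s\leq t\leq T_N.
\]
Uniformly in $N$, it is equivalent to the $L^2$ norm for the Bardina model, and to the $H^2$ norm for the rational model.
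\end{theorem}

\begin{proof}
\textbf{1.} It suffices to consider one class $k\geq K$, so let $\theta=2\re(\Theta(t,x_1)e^{ikx_2})$. Set $m_l^+:=m(e_1,(l,k))$ and $m_l^-:=m(-e_1,(l+1,k))$. Then \eqref{linear} reads
\[
\frac{d}{dt}\hat\Theta(l)=-\nu(l^2+k^2)\hat\Theta(l)-\frac{kA}{2}\big(m_{l-1}^+\hat\Theta(l-1)-m_l^-\hat\Theta(l+1)\big).
\]
The last term is skew-adjoint for the weight $\omega$ provided that
\begin{equation}\label{balance}
\omega(l+1,k)\,m_l^+=\omega(l,k)\,m_l^-\qquad\text{for all }l\in\nZ.
\end{equation}
We extend $\omega$ by $\omega(-q)=\omega(q)$. For the rational model, \eqref{balance} is solved by
\[
\omega(q)=(1+\alpha^2|q|^2)(1+\alpha^2+\alpha^2|q|^2).
\]
Since $\nu k^2\geq\kappa$, this proves the theorem in that case.

For the Bardina model, we define $\omega$ by \eqref{balance} and $\omega(0,k)=1$. We have $|m_l^\pm-1|\leq g(l,k)+g(l+1,k)$, so $\sum_l|m_l^\pm-1|\leq2\delta$ and $1/2\leq\omega\leq2$. Define $\Xi$ by $\hat\Xi(l):=e^{\nu k^2t}\omega(l,k)^{1/2}\hat\Theta(l)$. It satisfies
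\[
\partial_t\Xi=\nu\partial_x^2\Xi-ikA(t)J\Xi,\qquad
\widehat{J\Xi}(l):=\frac{a_{l-1}\hat\Xi(l-1)-a_l\hat\Xi(l+1)}{2i},
\]
where $a_l:=(m_l^+m_l^-)^{1/2}$. The operator $J$ is self-adjoint, and $\|J-\sin x\|\leq C\delta$. In particular,
\begin{equation}\label{Xi_energy}
\frac{d}{dt}\|\Xi\|^2=-2\nu\|\partial_x\Xi\|^2.
\end{equation}

\smallskip
\noindent\textbf{2.} Let $[t',t'']$ be an interval on which $s(t):=k\int_{t'}^tA$ increases from $0$ to $N^3$. Its length is at most $2N^3/R$. Fix $t\in[t',t'']$ and $|l|\leq8N$, and set $\varphi(\tau):=e^{i(s(t)-s(\tau))\sin x}e^{ilx}$. For $t'\leq\tau\leq t$,
\[
\Big|\frac{d}{d\tau}(\Xi,\varphi)\Big|
=\big|\nu(\Xi,\partial_x^2\varphi)-ikA((J-\sin x)\Xi,\varphi)\big|
\leq C(N^6+\delta kA)\|\Xi(t')\|.
\]
Integrating, and using $\delta N^3\leq N^{-1}$, we find
\begin{equation}\label{compare}
\big|\hat\Xi(t,l)-(\Xi(t'),e^{is(t)\sin x}e^{ilx})\big|\leq CN^{-1}\|\Xi(t')\|.
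\end{equation}
The inner product of $e^{is\sin x}$ and $e^{is'\sin x}$ is the Bessel function $J_0(s-s')$, which is bounded by $C|s-s'|^{-1/2}$. Schur's test for this kernel yields
\[
\int_0^{N^3}|(F,e^{is\sin x})|^2\,ds\leq CN^{3/2}\|F\|^2\qquad\text{for all }F\in L^2(\nT).
\]
Since $A$ varies by at most a factor of two, averages in $t$ and in $s$ are comparable. Hence \eqref{compare} implies
\[
\frac{1}{t''-t'}\int_{t'}^{t''}\sum_{|l|\leq8N}|\hat\Xi(t,l)|^2\,dt
\leq CN\big(N^{-3/2}+N^{-2}\big)\|\Xi(t')\|^2\leq\frac14\|\Xi(t')\|^2.
\]
Set $y:=128\nu N^2(t''-t')$, which is small. Integrating \eqref{Xi_energy} and using that $\|\Xi\|$ is non-increasing, we obtain
\[
\|\Xi(t'')\|^2\leq\|\Xi(t')\|^2-y\Big(\|\Xi(t'')\|^2-\frac14\|\Xi(t')\|^2\Big).
\]
As $(1+y/4)/(1+y)\leq e^{-y/2}$, it follows that $\|\Xi(t'')\|\leq e^{-\kappa(t''-t')}\|\Xi(t')\|$. An arbitrary subinterval of $[t_0,T_N]$ is a union of such intervals and one shorter interval. On the latter we use only \eqref{Xi_energy}, which costs a factor of at most $2$.
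\end{proof}

\section{Linear Instability of the Rippled Shear Flow}\label{sec:Inst}

For a function $W=W(x_1)$, we define an operator $M[W]$ on $L^2(\nT)$ by
\[
W\star(\Theta e^{iKx_2})=(M[W]\Theta)e^{iKx_2}.
\]
In this section we write $V$ for $V(0,\cdot)$, and we set $M:=M[V]$. For the Navier-Stokes equations, $M$ would be multiplication by $V$, and its spectrum would be real. The ripple in \eqref{shear} flattens $V$ at the origin, so that even a very weak subgrid term becomes important there.

\begin{theorem}\label{thm:inst}
There is a circle $\cC\subset\{c:\im c\geq N^{-C},\ |c|\leq1\}$ which encloses an eigenvalue of $M$, and on which $\|(M-c)^{-1}\|_{L^2\to L^2}\leq N^C$.
\end{theorem}

We treat the two closures separately. For the Bardina model, the eigenvalue problem is asymptotically of rank one. For the rational model, we use a parity argument of the kind introduced by Lin \cite{Lin} for odd shear flows of an ideal fluid.

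\begin{proof}[Proof for the Bardina model]
\textbf{1.} In this proof, $x\in[-\pi,\pi]$, and $G$ denotes convolution on $\nT$ with the even kernel $\gamma(x):=\sum_lg(l,K)e^{ilx}$. For the Gaussian filter, $\gamma$ is $\delta$ times a fixed smooth function, and we set $\eta:=1$. For the Helmholtz filter,
\[
\gamma(x)=\frac{\pi\cosh(K'(\pi-|x|))}{\alpha^2K'\sinh(\pi K')},\qquad K':=(K^2+\alpha^{-2})^{1/2},
\]
and we set $\eta:=K$. In both cases,
\begin{equation}\label{kernel}
|\gamma|\leq\gamma(0)=\delta,\qquad\|\gamma'\|_{L^\infty}\leq C\delta\eta,\qquad\|\gamma\|_{L^1}\leq C\delta/\eta,\qquad1\leq\eta\leq C/\delta.
\end{equation}
By a Neumann series, $(I+G)^{-1}=I-\tilde G$, where $\tilde G$ is convolution with an even kernel of $L^1$ norm at most $C\delta/\eta$.

Let $\bar V:=g(e_1)\sin x-N^{-1}g(Ne_1)\sin Nx$ be the filtered profile. By \eqref{symbols}, $M\Theta=(I+G)(V\Theta)-\bar VG\Theta$. Therefore
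\begin{equation}\label{factor}
M-c=(I+G)(I-\cT)(V-c),\qquad
\cT h:=(I-\tilde G)\Big[(\bar V-c)\,G\frac{h}{V-c}\Big].
\end{equation}
We set
\[
\ell:=\delta N^{-2}\qquad\text{and}\qquad c=N^2\ell^3z.
\]
Here $z$ ranges over a fixed compact subset of the upper half-plane, on which the constants may depend. Let $\cB$ be the space $C(\nT)$ with the norm $\|h\|_\cB:=\sup|h(x)|/(|x|+\ell)$.

\smallskip
\noindent\textbf{2.} We use $y-\sin y\geq y^3/\pi^2$ on $[0,\pi]$, and the fact that $N$ is even, to obtain
\[
|V|\geq C^{-1}N^2|x|^3\ \text{ for }|x|\leq\frac\pi N,\qquad
|V|\geq\frac1\pi\min(|x|,\pi-|x|)\ \text{ for }|x|\geq\frac\pi N.
\]
Also $|V-c|\geq C^{-1}(|V|+N^2\ell^3)$. Let $\|h\|_\cB\leq1$ and $\Theta:=h/(V-c)$. Then
\begin{equation}\label{Theta_bounds}
|\Theta(x)|\leq\frac{C}{N^2(|x|+\ell)^2}\ \text{ for }|x|\leq\frac\pi N,\qquad
\int_{|x|\geq\pi/N}|\Theta|\,dx\leq C\log N.
\end{equation}
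In particular $\|\Theta\|_{L^1}\leq C/\delta$ and $\|G\Theta\|_{L^\infty}\leq C$. We define
\[
\lambda_z(h):=\frac{\delta}{2\pi}\int_{-\pi}^\pi\frac{h}{V-c}\,dx\qquad\text{and}\qquad\varphi:=\frac{\bar V\gamma}{\delta}.
\]
Then $|\lambda_z(h)|\leq C$, and $\|\varphi\|_\cB\leq2$ because $|\bar V|\leq2|x|$. Write $G\Theta=\lambda_z(h)\gamma/\delta+\rho$. Since $|\gamma(x-y)-\gamma(x)|\leq C\delta\min(\eta|y|,1)$, it follows from \eqref{Theta_bounds} that
\[
\|\rho\|_{L^\infty}\leq C\delta(\eta N^{-2}+1)\log N.
\]
Thus $(\bar V-c)G\Theta=\lambda_z(h)\varphi+e$, where $e:=\bar V\rho-cG\Theta$ satisfies
\[
\|e\|_\cB\leq C\big(\|\rho\|_{L^\infty}+|c|/\ell\big)\leq CN^{-2}\log N,\qquad\|e\|_{L^\infty}\leq C\delta\eta\log N.
\]
The second bound gives
\[
\|\tilde Ge\|_\cB\leq\ell^{-1}\|\tilde Ge\|_{L^\infty}\leq C\delta N^2\log N\leq CN^{-2}\log N.
\]
Finally, $\varphi$ is odd and has Lipschitz constant at most $C\eta$. Hence $\tilde G\varphi$ is odd and has Lipschitz constant at most $C\delta$, so that $\|\tilde G\varphi\|_\cB\leq C\delta$. We have shown that
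\begin{equation}\label{rank_one}
\cT h=\lambda_z(h)\varphi+\cE(z)h,\qquad\|\cE(z)\|_{\cB\to\cB}\leq CN^{-2}\log N.
\end{equation}

\smallskip
\noindent\textbf{3.} By \eqref{rank_one}, $I-\cT$ has a non-trivial kernel in $\cB$ if the holomorphic function
\[
d_N(z):=1-\lambda_z\big((I-\cE(z))^{-1}\varphi\big)
\]
vanishes. Otherwise it has an inverse of norm at most $C(1+|d_N(z)|^{-1})$. We substitute $x=\ell\xi$ in $\lambda_z(\varphi)$. As $N\to\infty$,
\[
\frac{\bar V(\ell\xi)}{\ell}\to g(e_1)\xi,\qquad\frac{\gamma(\ell\xi)}{\delta}\to1,\qquad\frac{V(\ell\xi)}{N^2\ell^3}\to\frac{\xi^3}{6}.
\]
By \eqref{Theta_bounds}, the region $|x|\geq\pi/N$ contributes at most $C\delta\log N$, and elsewhere the new integrand is dominated by $C(1+|\xi|)^{-2}$. Therefore, locally uniformly in $z$,
\[
d_N(z)\to d(z):=1-\frac{g(e_1)}{2\pi}\int_\nR\frac{\xi\,d\xi}{\xi^3/6-z}.
\]
For $z=i\sigma$, the integral is a positive multiple of $\sigma^{-1/3}$. Hence $d(z)=1-(z/i\sigma_*)^{-1/3}$ for some $\sigma_*>0$. By Hurwitz's theorem, $d_N$ has a zero inside the circle $|z-i\sigma_*|=\sigma_*/2$, and $|d_N|\geq C^{-1}$ on this circle. Let $\cC$ be the corresponding circle in the $c$-plane. By \eqref{factor}, it encloses an eigenvalue of $M$. By \eqref{delta}, on $\cC$ we have $\im c\geq N^{-C}$ and $\|\cT\|_{L^2\to\cB}\leq N^C$. The resolvent bound now follows from \eqref{factor} and the identity $(I-\cT)^{-1}=I+(I-\cT)^{-1}\cT$.
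\end{proof}

\begin{proof}[Proof for the rational model]
\textbf{1.} We first choose $b$. For $0\leq b<1$, consider the operator
\[
\cH:=25-\partial_\xi^2-\frac{b\sin\xi}{\xi-b\sin\xi}\qquad\text{on }L^2(\nR).
\]
Its essential spectrum is $[25,\infty)$, and its first two min-max values $\mu_1\leq\mu_2$ are continuous in $b$. We have $\mu_1=25$ for $b=0$. As $b\to1$, the last term increases on $[-\pi,\pi]$ to $\sin\xi/(\xi-\sin\xi)$, which is not integrable, so $\mu_1\to-\infty$. At $b_0:=\inf\{b:\mu_1<0\}$ we have $\mu_1=0<\mu_2$, since a ground state is simple. Hence we can fix $b$, slightly larger than $b_0$, with $\mu_1<0<\mu_2$.

\smallskip
\noindent\textbf{2.} We use the variable $\xi=Nx\in[-\pi N,\pi N]$, with the measure $d\xi$, and set
\begin{gather*}
P(\xi):=N\sin(\xi/N)-b\sin\xi,\qquad Q_z:=\frac{P''}{P-z},\\
\Gamma:=(25+(\alpha N)^{-2}-\partial_\xi^2)^{-1},\qquad\cT(z):=\Gamma Q_z.
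\end{gather*}
Since $K=5N$, \eqref{symbols} gives $NM=\Gamma(P\Gamma^{-1}-P'')$. Therefore
\begin{equation}\label{factor2}
NM-z=\big[\Gamma(P-z)\Gamma^{-1}\big](I-\cT(z)).
\end{equation}
The derivatives of $P$ are bounded uniformly in $N$, so $(P-z)^{-1}$ is a bounded multiplier on $H^{-2}$. Thus the first factor in \eqref{factor2} has a uniformly bounded inverse on $L^2$, for $z$ in compact subsets of the upper half-plane.

Let $\rho(\xi):=\min(|\xi|,\pi N-|\xi|)$. Since $N$ is even,
\[
|P''|\leq2\min(1,\rho),\qquad|P|\geq\tfrac2\pi(1-b)\rho,\qquad|P|\geq\rho/\pi\ \text{ for }|\xi|\geq\pi.
\]
Hence $|Q_0|\leq C$ everywhere, and $|Q_0|\leq2\pi$ for $|\xi|\geq\pi$. For any function $Q$ we have $\|\Gamma Q\|_{HS}\leq C\|Q\|_{L^2(d\xi)}$. It follows that $\|\cT(z)\|_{HS}$ is bounded on compact subsets of the upper half-plane, uniformly in $N$, and that for $\sigma>0$,
\begin{equation}\label{ends}
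\|\cT(i\sigma)-\cT(0)\|_{HS}\leq C\sigma^{1/2},\qquad\|\cT(i\sigma)\|_{HS}\leq C\sigma^{-1/2}.
\end{equation}

\smallskip
\noindent\textbf{3.} Let $\cH_N:=\Gamma^{-1}-Q_0$. As $N\to\infty$, $Q_0$ converges locally uniformly to $b\sin\xi/(\xi-b\sin\xi)$. A compactly supported test function shows that the lowest eigenvalue of $\cH_N$ is at most $\mu_1/2$. To bound the second eigenvalue, take cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\chi_j'|\leq C/L$, where $\chi_1=1$ on $[-L,L]$ and $\chi_1=0$ outside $[-2L,2L]$, with $L\geq\pi$. Then
\[
(\cH_NF,F)\geq(\cH\chi_1F,\chi_1F)+(25-2\pi)\|\chi_2F\|^2-(CL^{-2}+o(1))\|F\|^2.
\]
For $L$ large and fixed, this is at least $C^{-1}\|F\|^2$ whenever $\chi_1F$ is orthogonal to the ground state of $\cH$. Thus $\cH_N$ has exactly one negative eigenvalue, and $\|\cH_N^{-1}\|\leq C$. Consequently, $(I-\cT(0))^{-1}=I+\cH_N^{-1}Q_0$ is uniformly bounded. Furthermore, $\cT(0)$ has the same non-zero eigenvalues, with multiplicities, as $\Gamma^{1/2}Q_0\Gamma^{1/2}=I-\Gamma^{1/2}\cH_N\Gamma^{1/2}$. So exactly one of them is larger than $1$.

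Since $P$ is odd, $\cT(i\sigma)$ preserves the real Hilbert space of functions with real Fourier coefficients. On this space, the Leray-Schauder index of $I-\cT(i\sigma)$ is $-1$ for $\sigma=0$, and $+1$ for large $\sigma$. Hence $d_N(z):=\det_2(I-\cT(z))$ vanishes at some point $i\sigma_N$. By \eqref{ends}, $C^{-1}\leq\sigma_N\leq C$.

We claim that $|d_N|\geq C^{-1}$ on some circle centered at $i\sigma_N$ with radius at most $\sigma_N/2$. If not, the best lower bound over such circles tends to zero along a sequence of values of $N$. By \eqref{Carleman} and Montel's theorem, $\sigma_N$ and $d_N$ converge along a subsequence. By \eqref{ends}, the limit of $d_N$ is not identically zero. A circle which avoids its zeros then gives a contradiction. The theorem follows from the claim, \eqref{Carleman} and \eqref{factor2}, with $c=z/N$.
\end{proof}

\section{Amplification and Transfer to the Large Scales}\label{sec:Amp}

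Theorem \ref{thm:inst} concerns a frozen shear flow without viscosity. We pass to \eqref{linear} by constructing a high-order approximate solution, in the spirit of Grenier \cite{Grenier}. The order grows with $N$, so we estimate the terms in analytic norms with a decreasing radius of analyticity. We expand backwards from the final time, which makes it unnecessary to identify the most unstable eigenvalue.

\begin{theorem}[Amplification]\label{thm:amp}
There are $0\leq t'\leq t\leq t_0$ with $\|S(t,t')\|_*\geq e^{N^2}$.
\end{theorem}

\begin{proof}
Set $\varepsilon:=\nu/(KR)$ and $s:=KR(t-\nu^{-1}N^{-2})$. For $\theta=2\re(\Theta e^{iKx_2})$ and $-N^{-2}\leq\varepsilon s\leq0$, equation \eqref{linear} becomes
\begin{equation}\label{scaled}
\partial_s\Theta+iM[V(\varepsilon s,\cdot)]\Theta=\varepsilon D\Theta,\qquad D:=\partial_x^2-K^2.
\end{equation}
Let $M_l:=M[\partial_t^lV(0,\cdot)/l!]$, so that $M_0=M$, and let $\|\Theta\|_\varrho:=\|e^{\varrho|\partial_x|}\Theta\|$. The operators $M_l$ shift wave numbers by at most $N$. Hence, for $0\leq\varrho\leq1/N$, they have norm at most $N^{C(l+1)}$ with respect to $\|\cdot\|_\varrho$, and
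\[
\|e^{\varrho|\partial_x|}Me^{-\varrho|\partial_x|}-M\|\leq\varrho N^C.
\]
By Theorem \ref{thm:inst} and a Neumann series (the Combes-Thomas argument), we can fix $\varrho$, a negative power of $N$, with the following property. For $0\leq\varrho'\leq\varrho$ and $\dist(c,\cC)\leq\varrho$, the operator $(c-M)^{-1}$ has norm at most $N^C$ with respect to $\|\cdot\|_{\varrho'}$.

Let $\varphi$ be a normalized eigenfunction of $M$ whose eigenvalue $c_0$ lies inside $\cC$. By \eqref{symbols}, $|m(p,(l,K))-1|\leq N^C/(1+|l|)$ for $p=\pm e_1,\pm Ne_1$. Thus $M-V(0,\cdot)$ maps $L^2$ to $H^1$ with norm at most $N^C$. Dividing the eigenvalue equation by $V(0,\cdot)-c_0$, we get $\|\varphi\|_{H^1}\leq N^C$. The Riesz projection $P_\cC$ of $M$ fixes $\varphi$ and has norm at most $N^C$. Therefore the truncation $\tilde\varphi$ of $\varphi$ to wave numbers below a suitable power of $N$ satisfies $\|P_\cC\tilde\varphi\|\geq3/4$. After decreasing $\varrho$ by a power of $N$, we also have $\|\tilde\varphi\|_\varrho\leq3$.

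Let $n:=N^2$. For $c$ near $\cC$, define $F_0(c):=(c-M)^{-1}\tilde\varphi$ and
\[
F_j:=i(c-M)^{-1}\Big[DF_{j-1}-i\sum_{l=1}^jM_l(-i\partial_c)^lF_{j-l}\Big],\qquad1\leq j\leq n.
\]
Set $\varrho_j:=\varrho(1-j/2n)$, and let $f_j$ be the supremum of $\|F_j(c)\|_{\varrho_j}$ over $\dist(c,\cC)<\varrho_j$. In passing from $\varrho_{j-1}$ to $\varrho_j$, the operator $D$ costs a factor $K^2+C(n/\varrho)^2$. By Cauchy's estimate, $\partial_c$ costs a factor $2n/\varrho$. Hence $f_j\leq\sum_{l=1}^jN^{Cl}f_{j-l}$, and by induction $f_j\leq N^{C(j+1)}$, with $C$ independent of $j$. Now let
\[
\Theta_j(s):=\frac{1}{2\pi i}\oint_\cC e^{-ics}F_j(c)\,dc,\qquad\Theta^{app}:=\sum_{j=0}^n\varepsilon^j\Theta_j.
\]
Multiplication of $\Theta_j$ by $s$ corresponds to applying $-i\partial_c$ to $F_j$. Thus $(\partial_s+iM)\Theta_0=0$, and
\begin{equation}\label{hierarchy}
(\partial_s+iM)\Theta_j=D\Theta_{j-1}-i\sum_{l=1}^js^lM_l\Theta_{j-l}.
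\end{equation}
With $\sigma:=\min_\cC\im c\geq N^{-C}$, we have $\|\Theta_j(s)\|_{H^4}\leq N^{C(j+1)}e^{\sigma s}$ for $s\leq0$.

Let $s_1:=2N^2/\sigma\leq N^C$. Recall that $\varepsilon$ is smaller than every fixed negative power of $N$. In particular, $\varepsilon s_1\leq N^{-2}$. Since $\Theta_0(0)=P_\cC\tilde\varphi$,
\[
\|\Theta^{app}(0)\|\geq\tfrac12\qquad\text{and}\qquad\|\Theta^{app}(-s_1)\|_{H^2}\leq N^Ce^{-2N^2}.
\]
For $-s_1\leq s\leq0$, Taylor's formula gives
\[
\Big\|M[V(\varepsilon s,\cdot)]-\sum_{l\leq j}(\varepsilon s)^lM_l\Big\|_{H^2\to H^2}\leq N^C(N^2\varepsilon s_1)^{j+1}.
\]
By \eqref{hierarchy}, $\Theta^{app}$ therefore solves \eqref{scaled} on $[-s_1,0]$ up to an error whose $H^2$ norm is at most $N^C(\varepsilon N^C)^{n+1}\leq e^{-3N^2}$. Duhamel's formula now yields
\[
C^{-1}\leq\big(N^Ce^{-2N^2}+s_1e^{-3N^2}\big)\sup_{0\leq t'\leq t\leq t_0}\|S(t,t')\|_*,
\]
which proves the theorem.
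\end{proof}

The true amplification may be far larger than what Theorem \ref{thm:decay} can remove within the time $T_N$. We therefore plant the seed at essentially the last moment from which it can still grow by the factor $Y^{15}$.

\begin{lemma}\label{lem:seed}
There are times $s_0\geq0$ and $t_1\in(s_0+2\tau_0,t_0]$, and a solution $\psi\in X$ of \eqref{linear} on $[s_0,T_N]$, of a single class $k_0\leq R^C$, such that:
\begin{itemize}
\item[(i)] $\|S(t,s)\|_*\leq R^CY^{15}e^{-\kappa(t-s)}$ for $s_0\leq s\leq t\leq T_N$;
\item[(ii)] the derivatives of $\psi$ of order at most $r$ are bounded by $R^{C_r}e^{-\kappa t}$ for $t\geq s_0+\tau_0$, and by $R^{C_r}Y^{-15}$ for $t\in[s_0+\tau_0,s_0+2\tau_0]$;
\item[(iii)] $\|\partial_1\psi(t_1)\|\geq R^{-C}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\in[0,t_0]$, let $\cA(s):=\sup_{s\leq t\leq t_0}\|S(t,s)\|_*$. The set $\{\cA\geq Y^{15}\}$ is non-empty by Theorem \ref{thm:amp}. Choose $s_0$ in this set, at distance less than $\tau_0$ from its supremum. If $s\geq s_0$ and $s+\tau_0\leq t_0$, then $\cA(s+\tau_0)<Y^{15}$. Hence Lemma \ref{lem:short} gives $\cA\leq CY^{15}$ on $[s_0,t_0]$. Since $e^{\kappa t_0}=R^{75}$, part (i) follows from Theorem \ref{thm:decay}.

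The classes are invariant and mutually orthogonal. So there are $t'\in[s_0,t_0]$ and $\vartheta\in X$, of a single class $k_0$, with $\|\vartheta\|_*=1$ and $\|S(t',s_0)\vartheta\|_*\geq Y^{15}/2$. Let
\[
\psi(t):=Y^{-15}S(t,s_0)\vartheta.
\]
Part (ii) follows from (i) and Lemma \ref{lem:short}, where we use \eqref{linear} to express time derivatives.

On $[s_0,s_0+2\tau_0]$ we have $\|\psi\|_*\leq CY^{-15}$. Thus $t'>s_0+2\tau_0$, and $\|\psi(t')\|_{H^4}\leq R^C$. Since $\|\psi(t')\|_{H^2}\geq C^{-1}$, interpolation gives $\|\psi(t')\|\geq R^{-C}$, and therefore $k_0\leq R^C$. Let $\bar\psi$ be the average of $\psi$ in $x_1$. Because $U$ has mean zero, $\partial_t\bar\psi+\nu k_0^2\bar\psi$ is the average in $x_1$ of $-\partial_2(U\star(\psi-\bar\psi))$. Consequently,
\[
R^{-C}\leq\|\psi(t')\|\leq CY^{-15}+R^C\sup_{s_0\leq t\leq t'}\|\psi(t)-\bar\psi(t)\|.
\]
Hence $\|\psi-\bar\psi\|\geq R^{-C}$ at some time $t_1\leq t'$, which must exceed $s_0+2\tau_0$. Poincar\'e's inequality gives (iii).
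\end{proof}

Let $E_N$ be the space of real trigonometric polynomials in $x_1$ of mean zero and degree at most $3N$, and let $\Pi$ be the orthogonal projection onto $E_N$. We now show that any element of $E_N$ can be extracted from $\psi$ by two short pulses of stirring. The first pulse moves $\psi$ to a very high class. There the symbol $m$ nearly factorizes, which allows us to solve for the second pulse.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $Z_*\in E_N$ with $\|Z_*\|\leq R^2$. There are $t_2\in(t_1,t_1+2\tau_0]$ and a smooth divergence-free planar field $h(t,x_1,x_2)$, supported in $t_1<t<t_2$ and with no component of class $0$, having the following properties. Let $\psi_1,\psi_2$ be the solutions of
\begin{equation}\label{psi12}
\partial_t\psi_1=\cL\psi_1-\nabla\cdot(h\star\psi),\qquad\partial_t\psi_2=\cL\psi_2-\nabla\cdot(h\star\psi_1)
\end{equation}
which vanish for $t\leq t_1$, and let $Z$ be the component of $\psi_2$ of class $0$. Then
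\[
\psi_1\in X,\qquad\psi_2-Z\in X,\qquad\Pi Z(t_2)=Z_*,
\]
and the $C^r$ norms of $h,\psi_1,\psi_2$ on $[t_1,t_2]$ are at most $R^{C_rN}$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $\Lambda>2k_0+3N$ be a multiple of $K$, and let $0<\tau\leq\tau_0$. Both are chosen at the end, and the constants below do not depend on them. Set $k:=\Lambda+k_0$ and $t_2:=t_1+2\tau$, and define
\[
h^{(1)}:=2\cos(\Lambda x_2)e_1,\qquad\zeta:=-\nabla\cdot\big(h^{(1)}\star\psi(t_1)\big).
\]
If $\psi(t_1)=2\re(\Psi e^{ik_0x_2})$, then the component of $\zeta$ of class $k$ is $2\re(\Theta e^{ikx_2})$, where
\[
\hat\Theta(l)=-il\,m(\Lambda e_2,(l,k_0))\,\hat\Psi(l).
\]
By \eqref{symbols}, this value of $m$ lies in $[1/2,2]$. Thus Lemma \ref{lem:seed} gives $\|\Theta\|\geq R^{-C}$ and $\|\Theta\|_{H^r}\leq R^{C_r}$. In particular, $|\Theta|\geq R^{-C}$ on an interval $I$ of length $R^{-C}$.

Given $\Phi\in E_N$, the subset of $I$ on which $\Phi^2$ is at most twice its average over $I$ has measure at least $|I|/2$. Applying \eqref{Turan} to this subset, we obtain
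\begin{equation}\label{coercive}
\big(\Pi(\Phi|\Theta|^2),\Phi\big)=\int_\nT\Phi^2|\Theta|^2\geq R^{-CN}\|\Phi\|^2.
\end{equation}
With $W:=\Phi\cnj\Theta$, where the bar is complex conjugation, define the divergence-free field
\[
h^{(2)}:=2\re\Big[\Big(We_1+\frac{W'}{ik}e_2\Big)e^{-ikx_2}\Big].
\]
We take $h:=\chi_1(t)h^{(1)}+\chi_2(t)h^{(2)}$. Here $\chi_1,\chi_2\geq0$ are rescalings of a fixed bump function, with integral one, supported in $(t_1,t_1+\tau)$ and $(t_1+\tau,t_2)$ respectively.

\smallskip
\noindent\textbf{2.} Write $\psi_1=\psi_1^{(1)}+\psi_1^{(2)}$ according to the two terms of $h$. Then $\psi_1^{(1)}$ contains only the classes $\Lambda\pm k_0$, and $\psi_1^{(2)}$ only the classes $\Lambda$ and $\Lambda+2k_0$. Hence $\psi_1$ and $\psi_2-Z$ lie in $X$. A product has a component of class $0$ only if its factors have a class in common. Moreover, $\chi_1\psi_1^{(2)}=0$. Denoting by $\langle\cdot\rangle$ the average in $x_2$, we conclude that
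\[
\partial_tZ-\nu\partial_1^2Z=-\chi_2\,\partial_1\big\langle h_1^{(2)}\star\psi_1^{(1)}\big\rangle.
\]
In particular, $Z$ depends linearly on $\Phi$. By Duhamel's formula, \eqref{product}, and Lemmas \ref{lem:short} and \ref{lem:seed}, we have $\|\psi_1^{(1)}(t)-\zeta\|_{H^1}\leq\tau(R\Lambda)^C$ on $[t_1+\tau,t_2]$. Therefore
\begin{equation}\label{Z_main}
\big\|\Pi Z(t_2)+\partial_1\Pi\big\langle h_1^{(2)}\star\zeta\big\rangle\big\|\leq\tau(R\Lambda)^C\|\Phi\|.
\end{equation}

\smallskip
\noindent\textbf{3.} We have $\langle h_1^{(2)}\star\zeta\rangle=2\re[(We^{-ikx_2})\star(\Theta e^{ikx_2})]$. Let $\mu(j):=1+g(j,0)$ for the Bardina model, and $\mu(j):=(1+2\alpha^2k^2)g(j,0)$ for the rational model. In both cases $\mu$ is even, $\mu(j)\geq1$ for $|j|\leq3N$, and \eqref{symbols} gives
\[
\Big|\frac{m((j-l,-k),(l,k))}{\mu(j)}-1\Big|\leq C\,\frac{1+l^2+(j-l)^2}{\Lambda^2}.
\]
We regard $\mu$ as a Fourier multiplier on $E_N$. Then $\partial_1\mu$ is invertible on $E_N$, with an inverse of norm at most $1$. Since $W\Theta=\Phi|\Theta|^2$, the last inequality and \eqref{Z_main} show that
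\[
\Pi Z(t_2)=-2\partial_1\mu\big[\Pi(\Phi|\Theta|^2)+\cE\Phi\big],\qquad\|\cE\|_{E_N\to E_N}\leq R^C\Lambda^{-2}+\tau(R\Lambda)^C.
\]
We choose first $\Lambda$, and then $\tau^{-1}$, comparable to sufficiently large fixed powers of $R^N$. By \eqref{coercive}, the map $\Phi\mapsto\Pi Z(t_2)$ is then invertible on $E_N$, with an inverse of norm at most $R^{CN}$. Let $\Phi$ be the preimage of $Z_*$. The bound on $h$ is now clear, and the bounds on $\psi_1,\psi_2$ follow from \eqref{product}, \eqref{psi12} and Lemma \ref{lem:short}.
\end{proof}

\section{Finite-Time Blow-up of the Energy}\label{sec:Blowup}

We can now assemble the stages and prove our main result.

\begin{theorem}[Blow-up]\label{thm:blowup}
Let $\nu,\alpha,T>0$. Let $\cR$ be given by \eqref{Bardina}, with either filter in \eqref{filters}, or by \eqref{Rational}.
\begin{itemize}
\item[(i)] Let $w^{in}$ be smooth, divergence-free and of mean zero; for example, $w^{in}=0$. There is a divergence-free, mean-zero force $f\in C^\infty(\nT^3\times[0,\infty))$, vanishing for $t\geq T$, such that \eqref{LES} has a solution $w\in C^\infty(\nT^3\times[0,T))$ which satisfies \eqref{rate}. In particular, $\|w(t)\|_{H^s}\to\infty$ as $t\to T$, for every $s\in\nR$.
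\item[(ii)] Given $r$ and $\epsilon>0$, the same conclusion holds with $\|f\|_{C^r}\leq\epsilon$, for some blow-up time smaller than $T$, and for some initial velocity which is a trigonometric polynomial shear flow.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{1.} We first construct a single stage. We claim that, for $N$ large and $|\beta|\leq R$, there is a smooth, divergence-free, mean-zero field $w$ on $\nT^3\times[0,T_N]$ such that
\begin{align}
w&=U_N^0(t,x_1)\,e_2+\beta e^{-\nu t}\sin x_1\,e_3&&\text{near }t=0,\label{start}\\
w&=\beta'e^{-\nu(t-T_N)}\sin x_1\,e_2+U_{2N}^0(t-T_N,x_1)\,e_3&&\text{near }t=T_N,\label{finish}
\end{align}
where $|\beta'|\leq R$, and such that
\begin{equation}\label{stage}
|\hat w(e_1,t)|\geq R/4,\qquad\|\cF(w)\|_{C^r}\leq R^{-1/2}.
\end{equation}
As usual, the last bound is claimed for $N$ large depending on $r$. The field $w$ itself does not depend on $r$.

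We apply Lemma \ref{lem:transfer} with
\[
Z_*:=Y^{-4}\big(U_{2N}^0(t_2-T_N,x_1)-\beta e^{-\nu t_2}\sin x_1\big).
\]
This is legitimate, since $t_2$ was chosen independently of $Z_*$, and since $\|Z_*\|\leq CR_{2N}\leq R^2$ by \eqref{exps} and \eqref{shear}. Let $\chi_0(t)$ be a rescaled cutoff which vanishes for $t\leq s_0+\tau_0$ and equals $1$ for $t\geq s_0+2\tau_0$. We set
\[
v:=Ue_2+Y^{-5}h,\qquad\theta:=\beta e^{-\nu t}\sin x_1+Y^{14}\chi_0\psi+Y^9\psi_1+Y^4\psi_2.
\]
In the rest of the proof, $O(\rho)$ denotes a function whose $C^r$ norm is at most $R^{C_rN}\rho$ for every $r$. Since $h=O(1)$,
\[
\cF(v)=(\partial_tU-\nu\partial_1^2U)e_2+O(Y^{-5}).
\]
On the support of $h$ we have $\chi_0=1$. Hence \eqref{psi12} gives
\[
\partial_t\theta-\nu\triangle\theta+\nabla\cdot(v\star\theta)
=Y^{14}\chi_0'\psi+Y^{-5}\beta e^{-\nu t}\nabla\cdot(h\star\sin x_1)+Y^{-1}\nabla\cdot(h\star\psi_2).
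\]
By Lemma \ref{lem:seed}(ii) and Lemma \ref{lem:transfer}, the right-hand side is $O(Y^{-1})$.

\smallskip
\noindent\textbf{2.} For $t\geq t_2$ we have $h=0$, and $Z$ is a mean-zero solution of the heat equation. By the choice of $Z_*$,
\[
\beta e^{-\nu t}\sin x_1+Y^4\Pi Z(t)=U_{2N}^0(t-T_N,x_1)\qquad\text{for }t\geq t_2.
\]
Thus $\theta=U_{2N}^0(t-T_N,x_1)+\tilde\theta$ for $t\geq t_2$, where
\[
\tilde\theta:=Y^{14}\psi+Y^9\psi_1+Y^4(\psi_2-Z)+Y^4(I-\Pi)Z
\]
solves \eqref{linear}. We estimate $\tilde\theta$ on $[T_N-2\tau_0,T_N]$. Recall that $e^{-\kappa T_N}=Y^{-25}$ and $e^{\kappa t_2}\leq R^C$. Lemma \ref{lem:seed}(ii) gives $\psi=O(Y^{-25})$. Since $\psi_1$ and $\psi_2-Z$ lie in $X$, they are $O(Y^{-10})$ by Lemma \ref{lem:seed}(i) and the smoothing estimate of Lemma \ref{lem:short}. Finally, $(I-\Pi)Z$ contains only wave numbers larger than $3N$, so it is $O(Y^{-9})$. Altogether, $\tilde\theta=O(Y^{-1})$ on this interval.

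We modify $\theta$ by multiplying $\tilde\theta$ by a rescaled cutoff in time which equals $1$ for $t\leq T_N-2\tau_0$ and vanishes for $t\geq T_N-\tau_0$. This adds an error $O(Y^{-1})$ to the equation for $\theta$. Let $w:=v+\theta e_3$. Then \eqref{start} and \eqref{finish} hold, with $\beta'=A(T_N)$. The coefficient of $\sin x_1$ in $w_2$ is $Re^{N^{-2}-\nu t}\geq R/2$, which gives the first part of \eqref{stage}. The second part follows from \eqref{split} and \eqref{U_force}, since
\[
R^{C_rN}Y^{-1}=\exp\big(C_rN^{5/4}-N^{3/2}\big).
\]
This proves the claim.

\smallskip
\noindent\textbf{3.} The operator $\cF$ commutes with the exchange of the second and third coordinate axes. After this exchange and a translation in time, \eqref{finish} is exactly \eqref{start} with $2N$ and $\beta'$ in place of $N$ and $\beta$. We may therefore start with a large $N_0$ and $\beta=0$, and join the stages $N=N_0,2N_0,4N_0,\dots$ This yields a smooth field $w$ on $[0,T_*)$, where
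\[
T_*=\sum_{j\geq0}T_{2^jN_0}=(2+\sqrt2)\,\nu^{-1}N_0^{-1/2}.
\]
By \eqref{stage}, every derivative of $\cF(w)$ tends to zero uniformly as $t\to T_*$. Hence its Leray projection $f$, extended by zero for $t\geq T_*$, is smooth. It has mean zero because $w$ does.

During stage $N$ we have $\nu(T_*-t)\geq\nu T_{2N}=(2N)^{-1/2}$. Therefore
\[
|\hat w(e_1,t)|\geq\frac14e^{N^{1/4}}\geq\frac14\exp\Big(\frac{2^{-1/4}}{\sqrt{\nu(T_*-t)}}\Big),
\]
which implies \eqref{rate} with $T_*$ in place of $T$. Both $T_*$ and $\|f\|_{C^r}$ tend to zero as $N_0\to\infty$. This proves (ii), with initial velocity $U^0_{N_0}(0,x_1)e_2$.

For (i), we choose $N_0$ with $T_*<T$ and translate the above solution to $[T-T_*,T)$. Near the time $T-T_*$ it equals $U_{N_0}^0(t-T+T_*,x_1)e_2$, a field which is defined for all $t$. On $[0,T-T_*]$ we interpolate between $w^{in}$ and this field with a smooth cutoff in time, and again let $f$ be the Leray projection of $\cF(w)$.
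\end{proof}

\begin{remark}
The force plays an essential role in the proof, although it vanishes to infinite order at the blow-up time. It plants the seeds, drives the stirring and removes the remainders. We do not know whether the energy can blow up when $f$ is zero or independent of time.
\end{remark}

\section{Non-existence of Global Weak Solutions}\label{sec:Weak}

For the Navier-Stokes equations, a loss of smoothness is no obstacle to the existence of weak solutions. We now show that the situation for \eqref{LES} is different. For both filters $\sum_{q\in\nZ^3}g(q)^2<\infty$, so $G$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. Hence the Bardina stress satisfies
\begin{equation}\label{R_Lip}
\|\cR(u,u)-\cR(w,w)\|\leq C(\|u\|+\|w\|)\|u-w\|,
\end{equation}
and the following definition is meaningful.

\begin{definition}
A \emph{Leray-Hopf solution} of the Bardina model on $(0,T)$ is a divergence-free field $u\in L^\infty((0,T),L^2)\cap L^2((0,T),H^1)$, weakly continuous with values in $L^2$, which solves \eqref{LES} in the sense of distributions and satisfies, for $0\leq t<T$,
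\[
\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\,ds\leq\frac12\|w^{in}\|^2+\int_0^t\big[(f,u)+(\cR(u,u),\nabla u)\big]\,ds.
\]
\end{definition}

\begin{theorem}\label{thm:weak}
Let $w^{in}$, $f$ and $T$ be as in Theorem \ref{thm:blowup}(i).
\begin{itemize}
\item[(i)] The Bardina model has no Leray-Hopf solution on $(0,T)$.
\item[(ii)] The rational model has no solution in $L^\infty((0,T),L^2)\cap L^2((0,T),W^{1,3})$. In particular, it has no strong solution in $L^\infty((0,T),H^1)\cap L^2((0,T),H^2)$.
\item[(iii)] For each model, the Fourier-Galerkin approximations $w_n$ satisfy
\[
\sup_{0\leq t<T}\|w_n(t)\|\to\infty\qquad\text{as }n\to\infty,
\]
where the supremum is taken over the interval of existence of $w_n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $w$ be the solution given by Theorem \ref{thm:blowup}, and let $T'<T$.

For (i), suppose that $u$ is a Leray-Hopf solution, and set $d:=u-w$. By \eqref{R_Lip}, $u$ is a Leray-Hopf solution of the Navier-Stokes equations with the force $f-\nabla\cdot\cR(u,u)\in L^\infty((0,T),H^{-1})$. We argue as in the classical weak-strong uniqueness theorem \cite{Serrin}. That is, we add the energy inequality for $u$ to the energy equality for $w$, and subtract the identity for $(u,w)$ obtained by using $w$ as a test function. For $t\leq T'$, this gives
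\begin{equation}\label{relative}
\frac12\|d(t)\|^2+\nu\int_0^t\|\nabla d\|^2\,ds\leq\int_0^t\Big[\|\nabla w\|_{L^\infty}\|d\|^2+\big(\cR(u,u)-\cR(w,w),\nabla d\big)\Big]ds.
\end{equation}
By \eqref{R_Lip} and the inequalities of Young and Gr\"onwall, $d=0$ on $[0,T']$. Since $T'$ is arbitrary, \eqref{rate} contradicts $u\in L^\infty((0,T),L^2)$.

For (ii), let $u$ be a solution in the stated class. Then
\[
\|u\otimes u\|\leq C\|u\|\|u\|_{W^{1,3}}\qquad\text{and}\qquad\|\cR(u,u)\|_{H^1}\leq C\|\nabla u\|_{L^3}^2.
\]
Thus $\partial_tu\in L^2((0,T),H^{-1})+L^1((0,T),L^2)$, the energy equality holds, and so does \eqref{relative}. Moving $G$ onto $\nabla d$, and using $\|\nabla Gd\|_{L^6}\leq C\|d\|$, we find
\[
\big|\big(\cR(u,u)-\cR(w,w),\nabla d\big)\big|\leq C\big(\|\nabla u\|_{L^3}+\|\nabla w\|_{L^3}\big)\|\nabla d\|\|d\|.
\]
We conclude as before.

For (iii), let $P_n$ be the projection onto the wave vectors $|q|\leq n$, and set $d_n:=w_n-P_nw$, so that $d_n(0)=0$. For each model, $\|u\star v\|_{H^2}\leq C\|u\|_{H^2}\|v\|_{H^2}$. An $H^2$ energy estimate, in which the viscosity absorbs one derivative, therefore gives
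\[
\frac{d}{dt}\|d_n\|_{H^2}^2\leq C\big(\|d_n\|_{H^2}+\|w\|_{H^2}\big)^2\big(\|d_n\|_{H^2}+\|w-P_nw\|_{H^2}\big)^2.
\]
By Gr\"onwall's inequality and a continuity argument, $w_n$ exists on $[0,T']$ for large $n$ and converges to $w$ in $C([0,T'],H^2)$. Letting $T'\to T$ and using \eqref{rate} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:weak} makes no assertion about distributional solutions outside the classes in (i) and (ii), such as solutions which violate the energy inequality. By Theorem \ref{thm:blowup}, any such solution with bounded energy would have to differ from the classical solution while the latter is still smooth.
\end{remark}

\end{document}
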